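\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\In}{\mathrm{in}}
\newcommand{\Out}{\mathrm{out}}

\begin{document}

\title[The Optimal Non-localization Exponent]{The Optimal Non-localization Exponent for Eigenfunctions on Large Regular Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

{\em Abstract: } We find the best exponent in the Brooks--Lindenstrauss non-localization theorem for $d+1$-regular graphs with few short cycles, and construct graphs attaining it. In particular, on a graph of girth $g$, a set carrying $\epsilon$ of the $L^2$ mass of an eigenfunction with a fixed eigenvalue has at least $d^{(\min\{\epsilon/2,\,1/4\}-o(1))g}$ vertices.

\section{Introduction}

How small can a set be if it carries a fixed share of the mass of an eigenfunction? For regular graphs this question was taken up by Brooks and Lindenstrauss \cite{BL}, in analogy with the entropy bounds of quantum chaos. Let $\G$ be a finite simple $d+1$-regular graph, with $d\geq2$. Let $S_n(x,y)$ be $d^{-n/2}$ times the number of non-backtracking walks of length $n$ from $x$ to $y$, and write $T_d=S_1$. Their hypothesis is that
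\begin{equation}\label{hyp}
\|S_n\|_{L^p(\G)\to L^q(\G)}\leq Cd^{-\alpha n}\quad\text{for all } n\leq N,
\end{equation}
where $\alpha>0$, $1\leq p<2$ and $\frac1p+\frac1q=1$. The basic case $p=1$ is a bound on the entries of $S_n$; a graph of girth $g$ satisfies it with $\alpha=1/2$ and $N=\lceil g/2\rceil-1$. Set
$$\gamma=\frac{2-p}{p},\qquad \beta=\frac{\alpha}{\gamma}.$$
Since $\|S_n\delta_x\|_q\geq d^{-\gamma n/2}$, we lose nothing by assuming $\beta\leq1/2$.

It is proved in \cite{BL} that a set $E$ carrying $\epsilon$ of the mass of an eigenfunction has $|E|\gtrsim d^{\delta N}$, with $\delta=2^{-7}\beta\epsilon^2$. Ganguly and Srivastava \cite{GS} made the exponent linear in $\epsilon$. Their theorem, the strongest we know of, gives $|E|\geq\epsilon d^{\epsilon g/4}/(2d^2)$ for graphs of girth $g$. Examples in \cite{GS}, and of Alon, Ganguly and Srivastava \cite{AGS}, show that this exponent has the right order of magnitude. Related results for other classes of graphs appear in \cite{LMS} and \cite{Pe}.

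In this paper we determine the exponent. To state the result, put
$$\Lambda_\omega(\sigma)=\frac{\int_0^\sigma\sin^2\omega x\,dx}{\int_0^1\sin^2\omega x\,dx},\qquad \Lambda(\sigma)=\max_{0\leq\omega\leq\infty}\Lambda_\omega(\sigma)\qquad(0\leq\sigma\leq1),$$
with the limiting values $\Lambda_0(\sigma)=\sigma^3$ and $\Lambda_\infty(\sigma)=\sigma$. These functions are jointly continuous and strictly increasing in $\sigma$, so $\Lambda$ is a homeomorphism of $[0,1]$. We have\footnote{With $f(x)=1-\frac{\sin x}{x}$ we have $\Lambda_\omega(\sigma)=\sigma f(2\omega\sigma)/f(2\omega)$. The function $f$ increases on $[0,\pi]$, and lies between $0.871$ and $1.218$ on $[\pi,\infty)$. For the lower bound take $2\omega=k\pi$ with $k$ an integer and $1<k\sigma<2$.} $\sigma<\Lambda(\sigma)\leq\frac75\sigma$ for $0<\sigma<1$. Define
$$\delta_*=\min\left\{\beta,\ (\tfrac12+\beta)\Lambda^{-1}(\epsilon)\right\},\qquad \delta_0=\min\left\{\beta,\ (\tfrac12+\beta)\epsilon\right\}.$$

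\begin{Theorem}\label{main}
Fix $d,C,\alpha,p$ and $0<\epsilon\leq1$. Let $\G$ satisfy (\ref{hyp}), let $T_d\phi=\lambda\phi$ with $\|\phi\|_2=1$, and let $E\subset\G$ satisfy $\sum_{x\in E}|\phi(x)|^2\geq\epsilon$. Then
$$|E|\geq d^{(\delta_*-o(1))N}$$
as $N\to\infty$, uniformly in $\G$, $\phi$ and $E$. If $|\lambda|\geq2$, or if $N^2(2-|\lambda|)\to\infty$, then $\delta_*$ may be replaced by $\delta_0$.
\end{Theorem}

\begin{Theorem}\label{sharp}
Let $p=1$, $d\geq2$, $0<\alpha\leq1/2$ and $0<\epsilon\leq1$. For every $\delta>\delta_*$ there are a constant $C$ and graphs satisfying (\ref{hyp}) with $N\to\infty$, each having an eigenfunction with at least $\epsilon$ of its mass on at most $d^{\delta N}$ vertices. For every $\delta>\delta_0$ there are such examples with $\lambda=0$.

If $1<p<2$ and $\beta<1/2$, both statements hold for all $d$ sufficiently large in terms of $\alpha,p,\epsilon,\delta$.
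\end{Theorem}

So for $p=1$ the exponent is optimal in every degree, for all $\alpha$ and $\epsilon$. For $p>1$ and $\beta<1/2$ it is the best exponent that does not depend on $d$. Note that the slope in $\epsilon$ does not tend to $0$ with $\alpha$. Specializing Theorem~\ref{main} to graphs of large girth gives the following.

\begin{Corollary}\label{girth}
On a $d+1$-regular graph of girth $g$, a set carrying $\epsilon$ of the mass of an eigenfunction has at least $d^{(\min\{5\epsilon/14,\,1/4\}-o(1))g}$ vertices as $g\to\infty$. For a fixed eigenvalue it has at least $d^{(\min\{\epsilon/2,\,1/4\}-o(1))g}$ vertices.
\end{Corollary}

Both exponents exceed that of \cite{GS} for every fixed $\epsilon<1$; unlike \cite{GS}, we do not treat $\epsilon$ varying with $g$. The glued trees of \cite{AGS} give examples with $\lambda=0$ and $|E|\lesssim(2d-1)^{\epsilon g/2}$, so $\epsilon/2$ is asymptotically correct for $\epsilon\leq1/2$ as $d\to\infty$. We do not claim that Corollary~\ref{girth} is optimal for fixed $d$. Nor do we prove optimality for $p>1$ beyond what is stated in Theorem~\ref{sharp}.

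The proofs in \cite{BL} and \cite{GS} test $\phi1_E$ against one polynomial in $T_d$. We use that method only for auxiliary bounds. Our main step is to build a forest around $E$, with a weight for which the flux of $\phi$ can only increase away from the roots. This makes the mass of $\phi$ a superposition of radial profiles. A count of walks then shows that the trees continue essentially disjointly until they have about $d^{(1/2+\beta)N}$ vertices. The profiles are $\sin^2 n\theta$, where $\lambda=2\cos\theta$, and $\Lambda$ arises when $\sin\theta$ is of order $1/N$.

The flux inequality is in the spirit of Kahale's growth lemma \cite{Ka} and of Morawetz estimates for the wave equation. Bounds on non-backtracking walks in small subgraphs are also used in \cite{HMMP}. Our examples build on the glued trees of \cite{GS} and \cite{AGS}, and on the eigenfunctions of subdivided graphs used in \cite{KK}.

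\section{Some Estimates for Non-backtracking Walks}

In Sections 2--4, $\G$ satisfies (\ref{hyp}), $\eta>0$ is small and fixed, and $N$ is large. Implied constants may depend on all the fixed parameters. Unmarked norms are $L^2$ norms or $L^2$ operator norms. Call a set $F\subset\G$ {\bf small} if $|F|\leq d^{(\beta-\eta)N}$. By H\"older's inequality, such a set satisfies
\begin{equation}\label{holder}
\|1_FS_n1_F\|\leq Cd^{-\alpha n}|F|^\gamma\leq Cd^{\alpha(N-n)-\gamma\eta N}\qquad(n\leq N).
\end{equation}

Let $P_n$ and $Q_n$ be the Chebyshev polynomials of the first and second kinds, and put $W_n=Q_n(T_d/2)$. The three-term recurrences give
\begin{equation}\label{cheb}
W_n=\sum_{0\leq j\leq n/2}d^{-j}S_{n-2j},\qquad W_iW_k=W_{i+k}+W_{i+k-2}+\dots+W_{|i-k|},
\end{equation}
and $2P_n(T_d/2)=W_n-W_{n-2}$. In particular $0\leq S_n\leq W_n$ entrywise.

\begin{Lemma}\label{small}
Let $F$ be small. Then $\|1_FS_n1_F\|\leq\|1_FW_n1_F\|\leq3(n+1)$ for $n<N$. If $\phi$ is a normalized eigenfunction with $|\lambda|=2\cosh r$, then $\|\phi1_F\|^2\leq2/\cosh((N-1)r)$.
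\end{Lemma}

{\em Proof:} Let $N'\in\{N-1,N\}$ be even. By (\ref{holder}), (\ref{cheb}) and $\alpha\leq1/2$, we have $\|1_FP_{N'}(T_d/2)1_F\|\lesssim Nd^{-\gamma\eta N}$. So the spectral measure $\mu$ for $T_d/2$ of a unit vector supported on $F$ satisfies
$$\int(1+P_{N'})\,d\mu\leq2.$$
The integrand is nonnegative on $\mathbb R$, and $|Q_n|\leq(n+1)(2+P_{N'})$ on $\mathbb R$ for $n\leq N'$. This gives the first claim. For the second, use the vector $\phi1_F/\|\phi1_F\|$, whose spectral measure has mass at least $\|\phi1_F\|^2$ at $\lambda/2$. $\Box$

The next lemma says that trees growing from a small set rarely meet. Here and below, the {\bf depth} of a vertex in a rooted forest is its distance from its root.

\begin{Lemma}\label{collide}
Let $\mathcal T\subset\G$ be a rooted forest in which each vertex has at most $d$ children. Give each vertex an integer level $n(x)$, increasing by $1$ from parent to child. Suppose that the roots have level at most $(\beta-2\eta)N$, and that $\sum_{\text{roots}}d^{-n(x)}\lesssim1$.

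Let $n\leq(\frac12+\beta-2\eta)N$, and let $A$ be a set of edges not in $\mathcal T$ whose endpoints lie in $\mathcal T$, at level $n$ or $n+1$ and at depth at least $\eta N/2$. Then $|A|\leq d^{n-cN}$, where $c>0$ depends only on $\eta$ and $\gamma$.
\end{Lemma}

{\em Proof:} There are $O(d^i)$ vertices at level $i$. Put $j=2\lfloor\eta N/8\rfloor$ and $|A|=\tau d^n$. Then $\tau\lesssim1$, and we may assume $\tau\geq d^{-j/4}$.

Replace each endpoint by its ancestor at level $n-j$. This turns $A$ into a multigraph on $O(d^{n-j})$ vertices. Repeatedly deleting vertices of low degree, we find $A'\subset A$ with $|A'|\geq|A|/2$ in which every non-isolated vertex has degree $\gtrsim\tau d^j$.

Among oriented edges of $A'$, call $(x',y')$ a successor of $(x,y)$ if $x'$ and $y$ have the same ancestor at level $n-j$, but different ancestors at level $n-j/2$. The last condition excludes only $O(d^{j/2})$ edges, so each edge has $\gtrsim\tau d^j$ successors. The path in $\mathcal T$ from $y$ to $x'$ has length between $j+2$ and $2j+2$.

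Let
$$a=\max\Big\{\min\big(n-j,\lfloor(\beta-2\eta)N\rfloor\big),\ n+2-\lfloor N/2\rfloor\Big\}.$$
Every endpoint of $A$ has an ancestor at level $a$. Since $a\leq(\beta-2\eta)N+3$, the set $P$ of vertices at level $a$ is small.

Choose an oriented edge $(x_0,y_0)$ of $A'$ uniformly at random, and then uniformly random successors $(x_1,y_1),\dots,(x_r,y_r)$. Form the walk that descends from $P$ to $x_0$, crosses these edges in turn, joining $y_{i-1}$ to $x_i$ within $\mathcal T$, and ascends from $y_r$ to $P$. This walk is non-backtracking. It determines the chosen edges, since they are its only edges outside $\mathcal T$.

For $r=0$ its length is at most $N$, and each further successor adds between $j$ and $3j$. Stop as soon as the length $k$ exceeds $N-3j$. Then $k\leq N$, $r\leq N/j=O(1)$, and $k\leq2(n-a)+3+r(2j+3)$. Each resulting walk therefore has probability
$$\lesssim(\tau d^n)^{-1}(\tau d^j)^{-r}\lesssim\tau^{-1-N/j}\,d^{-a}d^{-k/2}.$$
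Summing over the walks and using (\ref{holder}) gives
$$1\lesssim\tau^{-1-N/j}d^{-a}\sum_{N-3j<k\leq N}\langle S_k1_P,1_P\rangle\lesssim\tau^{-1-N/j}Nd^{3\alpha j-\gamma\eta N}.$$
As $3\alpha j\leq\gamma\eta N/2$, the lemma follows. $\Box$

\section{The Monotonicity Estimate}

Fix $0<\delta\leq\beta-6\eta$ and a nonempty set $E$ with $|E|\leq d^{\delta N}$. Put
$$z=\exp(N^{-1/5}),\qquad t=z/\sqrt d<1.$$
From now on an edge $e=(x,y)$ is oriented, with tail $x$ and head $y$, and $\bar e=(y,x)$. Its {\bf continuations} are the $d$ edges $(y,y')$ with $y'\neq x$. We write $\In(y)$ and $\Out(y)$ for the sets of edges with head $y$ and tail $y$, respectively.

\begin{Lemma}\label{weights}
There are a function $m>0$ on the vertices and a function $w\geq0$ on the edges with the following properties:
\begin{itemize}
\item $m\geq1$ on $E$, and $\|m\|^2\leq d^{(\delta+o(1))N}$.
\item The set $H=\{m\geq d^{-2\eta N}\}$ is small.
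\item $m(y)>\sum_{\Out(y)}w$ for all $y$, and
\begin{equation}\label{rec}
w(x,y)=\begin{cases}t\,(m(y)-w(y,x))&y\in H\\0&y\notin H.\end{cases}
\end{equation}
\end{itemize}
\end{Lemma}

{\em Proof:} Let $f=1_E+|\G|^{-1}$. For any small set $H$, define
$$m_H(x)=\sum t^nf(x_n),$$
summing over all non-backtracking walks $x=x_0,\dots,x_n$ with $n\geq0$ and $x_1,\dots,x_n\in H$. Let $w_H(x,y)$ be the contribution of those walks with $x_1=y$.

Let $K_n$ be the part of $S_n$ that counts walks lying in $H$. Entrywise, $K_n\leq1_HS_n1_H$ and $K_{n+k}\leq K_nK_k$. By Lemma~\ref{small} and (\ref{holder}),
$$\sum_{n\geq0}z^n\|K_n\|\leq\sum_{i\geq0}\big(Cz^Nd^{-\gamma\eta N}\big)^i\sum_{n<N}3(n+1)z^n=d^{o(N)}.$$
So the sums converge and $\|m_H\|^2\leq d^{(\delta+o(1))N}$, uniformly over small $H$. The third property holds for $m_H$, $w_H$ and $H$ by construction.

Now let $H_0=\emptyset$ and $H_{i+1}=\{m_{H_i}\geq d^{-2\eta N}\}$. These sets increase. They remain small, because $|H_{i+1}|\leq d^{4\eta N}\|m_{H_i}\|^2$. Take $H$ to be the set at which they stabilize. $\Box$

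For an edge with both ends in $H$, define
$$u(e)=\frac{w(e)}{w(\bar e)},\qquad\rho(e)=\frac1{1+N^{20}u(e)}.$$
One should think of the edges with tiny $u$ as pointing outward along a tree. By (\ref{rec}),
\begin{equation}\label{ratio}
\frac{m(y)}{m(x)}=\frac{t+u(x,y)}{1+t\,u(x,y)}\in[t,t^{-1}]\qquad(x,y\in H).
\end{equation}
If $y\in H$ has a neighbor $x\notin H$, then $m(x)\geq w(x,y)=t\,m(y)$. So in all cases
\begin{equation}\label{harnack}
m(x)\geq t\,m(y)\quad\text{whenever $y\in H$ and $x$ is adjacent to $y$.}
\end{equation}
Let $H'=\{m\geq d^{-\eta N}\}$. By (\ref{harnack}), $u$ is defined on every edge that meets $H'$.

Our main estimate concerns the normalized non-backtracking operator
$$Bf(e)=d^{-1/2}\sum_{e'\text{ continues }e}f(e').$$

\begin{Lemma}\label{mono}
For every $y\in H'$ and every function $f$ on the edges,
\begin{align}
\sum_{\Out(y)}u\,|B^*f|^2&\leq z^{-2}\sum_{\In(y)}u\,|f|^2,\label{contract}\\
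\sum_{\In(y)}\rho\,|Bf|^2&\leq\sum_{\Out(y)}\rho\,|f|^2.\label{flux}
\end{align}
\end{Lemma}

{\em Proof:} Let $x_1,\dots,x_{d+1}$ be the neighbors of $y$, and put $w_i=w(y,x_i)$ and $u_i=u(x_i,y)$. Then $u(y,x_i)=1/u_i$, and Lemma~\ref{weights} gives
$$\sum_{k\neq i}w_k\leq t^{-1}u_iw_i.$$
At $y$, both $B$ and $B^*$ act by the symmetric matrix $(Af)_k=d^{-1/2}\sum_{i\neq k}f_i$. By Cauchy--Schwarz,
$$|(Af)_k|^2\leq\frac{u_kw_k}{dt}\sum_{i\neq k}\frac{|f_i|^2}{w_i}.$$
Dividing by $u_k$ and summing, we obtain
$$\sum_k\frac{|(Af)_k|^2}{u_k}\leq\frac1{dt}\sum_i\frac{|f_i|^2}{w_i}\sum_{k\neq i}w_k\leq\frac1{dt^2}\sum_iu_i|f_i|^2,$$
which is (\ref{contract}). Next,
\begin{align*}
\sum_k|(Af)_k|^2&=\sum_i|f_i|^2+\frac{d-1}d\sum_{i\neq k}f_i\overline{f_k}\\
&\leq\sum_i|f_i|^2+\sum_{i\neq k}\frac{w_k}{w_i}|f_i|^2\leq\sum_i(1+t^{-1}u_i)|f_i|^2.
\end{align*}
Add $N^{20}$ times the previous inequality to this one. Since $t^{-1}+N^{20}z^{-2}\leq N^{20}$, we get
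$$\sum_k(1+N^{20}/u_k)|(Af)_k|^2\leq\sum_i(1+N^{20}u_i)|f_i|^2.$$
This says that $A$ is a contraction between two weighted spaces. Its adjoint is then a contraction between the spaces with the reciprocal weights, which is (\ref{flux}). $\Box$

Taking $f=\delta_e$ in (\ref{contract}) shows that
\begin{equation}\label{inherit}
u(e')\leq d\,u(e)\quad\text{if $e'$ continues an edge $e$ with head in $H'$.}
\end{equation}

Let $\F$ be the set of edges with head in $H'$ and $u\leq N^{-10}$. By (\ref{inherit}) and $u(\bar e)=1/u(e)$, at most one edge of $\F$ enters each vertex. By (\ref{ratio}), $\log_tm$ increases by between $1-O(N^{-10})$ and $1$ along each edge of $\F$. So $\F$ is a rooted forest on $H'$, of depth $O(N)$.

Define a height $h$ on $H'$ by setting $h=\lfloor\log_tm\rfloor$ at the roots, and letting $h$ increase by $1$ along each edge of $\F$. Then $|h-\log_tm|<1$. Put
$$F=\{y\in H':h(y)\leq0\},\qquad s=\lfloor(\delta+\eta)N\rfloor.$$
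We have $E\subset F\subset\{m>t\}$. Hence, by Lemma~\ref{weights},
\begin{equation}\label{Fsize}
|F|\leq d^{(\delta+o(1))N},\qquad -s\leq h\leq0\ \text{ on }F.
\end{equation}
By (\ref{harnack}), every vertex within distance $\eta N$ of $F$ lies in $H'$.

Finally, let $X$ be the set of $y\in F$ such that $u>N^{-30}$ on all of $\In(y)$. Let $X^+$ consist of $X$ and its neighbors. Waves leave this exceptional set quickly.

\begin{Corollary}\label{transient}
For $n\leq\eta N-2$ we have $\|1_{X^+}W_n1_{X^+}\|\lesssim N^{30}z^{-n}$.
\end{Corollary}

{\em Proof:} Let $f_1,f_2$ be supported on $X$, and put $g_1(x,y)=f_1(x)$ and $g_2(x,y)=f_2(y)$. For $n\geq1$,
$$\langle S_nf_1,f_2\rangle=d^{-1/2}\langle(B^*)^{n-1}g_1,g_2\rangle.$$
We have $u<N^{30}$ on the support of $g_1$, and $u>N^{-30}$ on that of $g_2$. For $n\leq\eta N$ the walks involved stay in $H'$, so (\ref{contract}) applies at each step. Thus $\|1_XS_n1_X\|\lesssim N^{30}z^{-n}$. By (\ref{cheb}) the same bound holds for $W_n$.

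To pass to $X^+$, assign to each $x'\in X^+$ a vertex $x\in X$ at distance at most $1$. This map is at most $(d+2)$-to-one, and
$$W_n(x',y')\leq d\,\big[(1+T_d)W_n(1+T_d)\big](x,y).$$
The operator in brackets is a bounded combination of the $W_k$ with $|k-n|\leq2$. $\Box$

\section{Bounding the Mass of a Small Set}

We keep the notation of Section 3, and let $\phi$ be a real normalized eigenfunction. Write $\lambda=\zeta+\zeta^{-1}$ with $|\zeta|\geq1$. Until the proof of Theorem~\ref{main} we assume $|\zeta|=1+O(1/N)$. If $|\lambda|=2\cos\theta$ with $0\leq\theta\leq\pi/2$, put $L=\min\{N,1/\theta\}$; if $|\lambda|>2$, put $L=N$. Let
$$U_i=Q_i(\lambda/2),\qquad U_{-1}=0,\qquad D_I=\sum_{0\leq i<I}U_i^2.$$
From $Q_i(\cos\theta)=\sin((i+1)\theta)/\sin\theta$ and its hyperbolic analogue, we see that $|U_i|\lesssim L$ for $i\leq2N$, and that $D_I\gtrsim NL^2$ for $I\gtrsim N$.

\begin{Lemma}\label{Xmass}
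We have $L^2\|\phi1_{X^+}\|^2=o(1)$.
\end{Lemma}

{\em Proof:} Let $I=\lfloor\eta N/3\rfloor$. Since $W_i\phi=U_i\phi$, Schur's test and (\ref{cheb}) give
\begin{align*}
D_I\|\phi1_{X^+}\|^2=\sum_{i<I}\|1_{X^+}W_i\phi\|^2&\leq\max_{i<I}\sum_{k<I}\|1_{X^+}W_iW_k1_{X^+}\|\\
&\leq\sum_{n\leq2I}(n+1)\|1_{X^+}W_n1_{X^+}\|.
\end{align*}
The set $X^+\subset H$ is small. Using Lemma~\ref{small} for $n\leq40N^{1/5}\log N$, and Corollary~\ref{transient} for larger $n$, we find that the last sum is $O(N^{3/5}\log^3N)=o(N)$. $\Box$

For $e=(x,y)$, set
$$a(e)=\phi(x)/\sqrt d,\qquad b(e)=\phi(y),\qquad\psi=b-\zeta^{-1}a.$$
Then $Ba=b$ and $Bb=\lambda b-a$. It follows that $B\psi=\zeta\psi$, and that
$$c_i:=B^ib=U_ib-U_{i-1}a.$$
Put $M_I(e)=\sum_{0\leq i<I}c_i(e)^2$. On the universal cover, this is the mass of the radial part of $\phi$ on the first $I$ levels beyond $e$. By (\ref{flux}),
$$V(y):=\sum_{\Out(y)}\rho|\psi|^2-|\zeta|^2\sum_{\In(y)}\rho|\psi|^2\geq0\qquad(y\in H').$$

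Let $\mathcal L$ be the set of edges of $\F$ from height $0$ to height $1$, and put
$$R=\lfloor(\tfrac12+\beta-\delta-3\eta)N\rfloor.$$

\begin{Lemma}\label{inner}
For $J=0$ and for $J=R$,
$$\|\phi1_F\|^2+\sum_{e\in\mathcal L}\rho(e)M_J(e)=\sum_{y\in F}D_{J-h(y)}V(y)+o(1).$$
\end{Lemma}

{\em Proof:} Let $\Phi(y)$ be the sum of $\phi^2$ over $y$ and its neighbors, so that $\sum_y\Phi(y)=d+2$. We claim that for $y\in F$ and $0\leq I\leq N$,
\begin{equation}\label{local}
\phi(y)^2+\sum_{\Out(y)}\rho M_I-\sum_{\In(y)}\rho M_{I+1}=D_IV(y)+\mathrm{Err}(y),
\end{equation}
where $\mathrm{Err}(y)=O(L^2\Phi(y))$ if $y\in X$, and $\mathrm{Err}(y)=O(N^{-7}\Phi(y))$ otherwise.

The recurrence $\lambda U_i=U_{i+1}+U_{i-1}$ gives
$$M_I=D_I(a^2-\lambda ab+b^2)+U_{I-1}U_Iab-U_{I-1}^2a^2.$$
If $|\lambda|\leq2$, then $|\zeta|=1$ and $a^2-\lambda ab+b^2=|\psi|^2$. If $|\lambda|>2$, these two equalities hold with errors $O(1/N)$ and $O((a^2+b^2)/N)$, while $D_I/N\lesssim L^2$. In either case, on the edges at $y$,
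$$M_I=D_I|\psi|^2+O(L^2\Phi(y)),\qquad M_{I+1}=D_I|\zeta|^2|\psi|^2+O(L^2\Phi(y)).$$
This proves the claim for $y\in X$.

If $y\notin X$, some $e\in\In(y)$ has $u(e)\leq N^{-30}$. By (\ref{inherit}), $\rho=1-O(N^{-10})$ on $e$ and its continuations $e'$, and $\rho=O(N^{-10})$ on the reverses of these edges. All the quantities being weighted in (\ref{local}) are $O(N^3\Phi(y))$, so we may replace these weights by $1$ and $0$. Write $b(e')=d^{-1/2}Bb(e)+\xi(e')$, so that $\sum_{e'}\xi(e')=0$. Then
$$c_i(e')=d^{-1/2}c_{i+1}(e)+U_i\xi(e'),\qquad\psi(e')=d^{-1/2}\zeta\psi(e)+\xi(e').$$
Squaring and summing, we get
$$\phi(y)^2+\sum_{e'}M_I(e')-M_{I+1}(e)=D_I\sum_{e'}\xi(e')^2=D_I\Big(\sum_{e'}|\psi(e')|^2-|\zeta\psi(e)|^2\Big),$$
which completes the proof of the claim.

Now sum (\ref{local}) over $y\in F$, with $I=J-h(y)$. The errors add up to $o(1)$ by Lemma~\ref{Xmass}. Edges outside $\F$ have $\rho\leq N^{-10}$, so they contribute $O(N^{-7})$ to the left side. An edge of $\F$ with its head in $F$ also has its tail in $F$, and its two contributions cancel. Only the edges of $\mathcal L$ remain. $\Box$

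It remains to show that the mass predicted beyond $\mathcal L$ is really present in $\G$.

\begin{Lemma}\label{outer}
We have $\displaystyle\sum_{e\in\mathcal L}\rho(e)M_R(e)\leq1-\|\phi1_F\|^2+o(1)$.
\end{Lemma}

{\em Proof:} For $e\in\mathcal L$ put $v(e)=\rho(e)(|a(e)|+|b(e)|)+d^{-s/2}$. By (\ref{Fsize}), $|\mathcal L|d^{-s}\leq d^{-\eta N/2}$, and so $\sum v(e)^2\lesssim1$.

We grow a forest $\mathcal T$ whose roots are the heads of the edges of $\mathcal L$. The head of $e$ is given level $\lfloor-2\log_dv(e)\rfloor$, which lies between $-O(1)$ and $s$. Process the vertices $x$ of $\mathcal T$ of level $n(x)<s+R$, in order of increasing level. For each continuation $(x,y)$ of the edge by which $x$ was reached, proceed as follows:
\begin{itemize}
\item If $y\in H'$, make $y$ a child of $x$ when $(x,y)\in\F$. Otherwise call $(x,y)$ a {\bf return}.
\item If $y\notin H'$, make $y$ a child of $x$ when $y$ is not yet in $\mathcal T$. Otherwise call $(x,y)$ a {\bf collision}.
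\end{itemize}
A child of $x$ gets level $n(x)+1$. By induction, the vertices of $\mathcal T\cap H'$ are $\F$-descendants of the roots. So no vertex is added twice, and $\mathcal T$ is disjoint from $F$. Call returns and collisions {\bf exits}. We will show that
\begin{equation}\label{exits}
\sum_{\text{exits }(x,y)}d^{-n(x)}\lesssim N^{-9}.
\end{equation}

Consider the returns first. Let $e=e_0,e_1,\dots$ be a uniformly random non-backtracking walk starting with $e\in\mathcal L$, and let $y_i$ be the head of $e_i$. By Lemma~\ref{weights}, the conditional expectation of $w(e_{i+1})$ is at most $w(e_i)/(dt)\leq t\,w(e_i)$ if $y_i\in H$, and at most $d^{-2\eta N}$ otherwise. Since $w(e)\leq u(e)m(y_0)$, we get
$$\mathbb E\,w(e_i)\leq t^iu(e)m(y_0)+O(d^{-2\eta N}).$$

Suppose that $y_i\in H'$ and $e_i\notin\F$. Then $w(e_i)\gtrsim N^{-10}m(y_i)$ by (\ref{rec}). Moreover
$$m(y_i)\geq\max\{d^{-\eta N},\ t^im(y_0)\}.$$
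Indeed, if the walk has stayed in $H$ this follows from (\ref{harnack}). If it first left $H$ at time $k<i$, then $t^km(y_0)\leq m(y_k)<m(y_i)$. By Markov's inequality, our supposition therefore has probability $O(N^{10}(u(e)+d^{-\eta N}))$.

Only $O(N)$ values of $i$ occur in $\mathcal T$, and $\rho^2u\leq N^{-20}$. So the returns contribute
$$\lesssim N^{11}\sum_{e\in\mathcal L}v(e)^2\big(u(e)+d^{-\eta N}\big)\lesssim N^{-9}$$
to (\ref{exits}).

Next let $(x,y)$ be a collision, so that $n(y)\leq n(x)+1$. Suppose $n(y)\leq n(x)-2$. Then $(y,x)$ was examined before $x$ joined $\mathcal T$, and so it is a return. Since $d^{-n(x)}\leq d^{-n(y)}$, these collisions contribute no more than the returns do.

In the remaining collisions $|n(x)-n(y)|\leq1$. Both endpoints have depth at least $\eta N/2$, because $y\notin H'$ and the roots are adjacent to $F$. As $s\leq(\beta-2\eta)N$ and $s+R\leq(\frac12+\beta-2\eta)N$, Lemma~\ref{collide} applies. It bounds their contribution by $O(Nd^{-cN})$, and (\ref{exits}) is proved.

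For $i<R$, let $c_i^*(e)$ be $d^{-i/2}$ times the sum of $\phi$ over the vertices of depth $i$ in the tree of $e$. By Cauchy--Schwarz,
$$\sum_{e\in\mathcal L}\sum_{i<R}c_i^*(e)^2\leq1-\|\phi1_F\|^2.$$
Sort the walks defining $c_i(e)=B^ib(e)$ according to their first exit. This shows that $c_i(e)-c_i^*(e)$ is the sum of $d^{-k/2}c_{i-k}(e')$ over the exits $e'$ of the tree of $e$ whose tail has depth $k-1<i$.

We have $\rho c_i^2\leq(c_i^*)^2+2\rho|c_i||c_i-c_i^*|$ and $|c_i|\lesssim N(|a|+|b|)$. Hence $\sum_{\mathcal L}\rho M_R$ exceeds $1-\|\phi1_F\|^2$ by at most a constant times
$$N^3\sum_{\text{exits }(x,y)}d^{-n(x)/2}\big(|\phi(x)|+|\phi(y)|\big).$$
By Cauchy--Schwarz and (\ref{exits}), this is $O(N^{-3/2})$. $\Box$

{\em Proof of Theorem~\ref{main}:} Suppose that for some $0<\delta<\delta_*$ there are examples with $N\to\infty$, $|E|\leq d^{\delta N}$ and $\|\phi1_E\|^2\geq\epsilon$. Passing to the real or imaginary part, we may take $\phi$ real. Choose $\eta\leq(\beta-\delta)/6$ so small that
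$$\sigma_\eta=\frac{\delta+\eta}{\frac12+\beta-2\eta}$$
satisfies $\Lambda(\sigma_\eta)<\epsilon$. The set $E$ is small, so Lemma~\ref{small} shows that $|\zeta|=1+O(1/N)$.

Lemmas~\ref{inner} and~\ref{outer} now give
$$\epsilon\leq\sum_{y\in F}D_{-h(y)}V(y)+o(1),\qquad\sum_{y\in F}D_{R-h(y)}V(y)\leq1+o(1).$$
Since $V\geq0$, it follows from (\ref{Fsize}) that
$$\epsilon\leq\frac{D_k}{D_{k+R}}+o(1)\quad\text{for some }0\leq k\leq s.$$
Along a subsequence, $k/(k+R)\to\sigma\leq\sigma_\eta$.

If $|\lambda|\geq2$ infinitely often, then $U_i^2$ increases with $i$, and we get $\epsilon\leq\sigma\leq\Lambda(\sigma)$. Otherwise $|\lambda|=2\cos\theta$ with $0<\theta\leq\pi/2$, and we may assume $(k+R)\theta\to\omega\in[0,\infty]$. Then
$$\frac{D_k}{D_{k+R}}=\frac{\sum_{i=1}^k\sin^2i\theta}{\sum_{i=1}^{k+R}\sin^2i\theta}\longrightarrow\Lambda_\omega(\sigma).$$
For finite $\omega$ these are Riemann sums, and for $\omega=\infty$ we use $\sum_{i\leq I}\sin^2i\theta=I/2+O(1/\theta)$. In either case $\epsilon\leq\Lambda(\sigma_\eta)$, a contradiction.

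For the second assertion, take $\delta<\delta_0$ and choose $\eta$ with $\sigma_\eta<\epsilon$. Now either $|\lambda|\geq2$ or $\omega=\infty$, so the same argument gives the contradiction $\epsilon\leq\sigma_\eta$. $\Box$

\section{Sharpness of the Exponent}

In this section $R$ is a large integer, and $\ell=(d+1)d^{R-1}$ is the number of leaves of a ball of radius $R$ in the $d+1$-regular tree. Let $Z$ be a graph with at most $d^R$ vertices and degrees at most $d+1$, in which some vertices of degree $d$ are designated as {\bf terminals}.

Form $Z^*$ from $\ell$ copies of $Z$ and one such ball for each terminal, by identifying the leaves of the ball with the $\ell$ copies of the terminal. Call a function on $Z^*$ {\bf symmetric} if it is radial on each ball and is the same on every copy of $Z$.

\begin{Lemma}\label{glue}
Fix $0<\eta<1$. For large $R$ there is a graph $\mathcal K$ with vertex set $Z^*\times Y$, where $|Y|\leq d^{\eta R}$, such that:
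\begin{itemize}
\item The projection to $Z^*$ preserves degrees. It pulls back symmetric eigenfunctions of the adjacency operator to eigenfunctions with the same eigenvalue.
\item Any two vertices are joined by $O_{d,\eta}(\max\{1,d^{n-(1-\eta)R}\})$ non-backtracking walks of length $n$.
\end{itemize}
\end{Lemma}

{\em Proof:} Color the edges of $Z$ properly with $2d+1$ colors, and those of the ball with $d+1$ other colors. Let $\Delta=3d+2$. By Erd\H os and Sachs \cite{ES}, for every $g$ there is a $\Delta$-regular graph of girth at least $g$ with at most $4\Delta^g$ vertices. Its bipartite double cover has a proper edge coloring with $\Delta$ colors. So for a small $c=c(d,\eta)>0$ and $k=\lfloor cR\rfloor$, there is a $\Delta$-regular graph $Y$, properly colored with our $\Delta$ colors, of girth greater than $4k$ and with $|Y|\leq d^{\eta R}$.

Join $(x,y)$ to $(x',y')$ when $xx'$ and $yy'$ are edges of the same color. The new edges that lie over a given edge of $Z$ split into perfect matchings between sets of size $\ell$, one for each choice of $(y,y')$. Replace each of these by an independent uniformly random perfect matching between the same two sets, and call the result $\mathcal K$. The first property is clear. The projection $\mathcal K\to Y$ is locally injective, so $\mathcal K$ has girth greater than $4k$.

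Let $n_0=\lfloor(1-\eta)R\rfloor$, and fix an integer $K>4/\eta$. Call a connected subgraph {\bf bad} if it has at most $Kn_0$ edges, at most two vertices of degree one, and cycle rank $r\geq K-1$.

The non-random edges form a forest, so a bad subgraph has a spanning tree containing all of its non-random edges. This tree has at most $2r+2$ leaves. It can therefore be traced from an initial vertex by at most $2r+2$ paths, each starting on the part already traced. Record the initial vertex, the starting points and lengths of the paths, and the choice made at each step. Record also the colors of the remaining $r$ edges and the positions of their endpoints in the tree. There are at most $d^{3R}d^{Kn_0}R^{O(r)}$ such records.

For a given record, expose the tree first. Each of the other $r$ edges is then present with conditional probability at most $2/\ell$. The expected number of bad subgraphs is thus at most
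$$\sum_{r\geq K-1}d^{3R+Kn_0}\big(R^{O(1)}/\ell\big)^r\leq R^{O(1)}d^{(4-K\eta)R}=o(1).$$
Fix an outcome with no bad subgraph.

Given two vertices and $n\leq n_0$, select non-backtracking walks of length $n$ between them, each using an edge missed by the earlier ones. Every walk after the first increases the cycle rank of the union, so fewer than $K$ can be selected. Hence all such walks lie in a subgraph with $O(R)$ vertices.

Now fix the position of such a walk at a time $i\leq n-2k$. By the girth bound, walks that make different choices for the next $k$ steps visit disjoint sets of $k$ vertices during the following $k$ steps. So there are $O(R/k)=O(1)$ choices for the next $k$ steps. The final stretch, of length less than $2k$, is determined by its endpoints. Since $n/k=O(1)$, there are $O(1)$ walks in all. For $n>n_0$, choose the first $n-n_0$ steps freely. $\Box$

{\em Proof of Theorem~\ref{sharp}:} First let $p=1$, so that $\beta=\alpha$. We will build a core graph with an eigenfunction, in which every vertex either has degree $d+1$, or has degree $2$ and is a zero of the eigenfunction. We require that any two of its vertices be joined by $O(d^{(1/2-\alpha)n})$ non-backtracking walks of length $n\leq N$.

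Such a core can be completed as in \cite{GS}. For each vertex $x$ of degree $2$, take a separate $d+1$-regular graph of very large girth. Replace two of its edges $x'x_1$, $x'x_2$ by $x_1x_2$, and identify $x'$ with $x$. Extend the eigenfunction by zero. A non-backtracking walk of length at most $N$ that enters an attached graph cannot come back, and its portions outside the core are determined by its endpoints. So the completed graph satisfies (\ref{hyp}). (If a connected example is wanted, pass to a suitable component.) It remains to construct the cores; in each case $\eta$ is taken small.

{\em Case 1: $\delta>\alpha$.} Apply Lemma~\ref{glue} to the complete bipartite graph $K_{d+1,d+1}$, with no terminals, and subdivide each edge of $\mathcal K$ once. The function equal to $1$ and $-1$ on the two sides of $\mathcal K$, and to $0$ on the new vertices, has eigenvalue $0$. Let $N=\lfloor(1-\eta)R/\alpha\rfloor$. The number of walks of length $n\leq N$ between two vertices is
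$$\lesssim\max\{1,d^{n/2-\alpha N}\}\leq d^{(1/2-\alpha)n}.$$
The support has $O(d^{(1+\eta)R})$ vertices, which is less than $d^{\delta N}$.

In the other two cases the core is $\mathcal K$, and $N=\lfloor(1-\eta)R/(\frac12+\alpha)\rfloor$. The required bound on walks then follows from Lemma~\ref{glue}. There will be at most eight terminals, and $E$ will consist of the vertices lying over the first $\sigma R$ levels of the balls, where $(\frac12+\alpha)\sigma<\delta$. Then $|E|\lesssim d^{(\sigma+\eta)R}$, so $|E|\leq d^{\delta N}$. On each ball we use plus or minus the spherical function, which for $\lambda=2\cos\theta$ is (see \cite{BL})
$$\phi_\lambda(n)=d^{-n/2}\left(\frac2{d+1}\cos n\theta+\frac{d-1}{d+1}\frac{\sin(n+1)\theta}{\sin\theta}\right).$$

{\em Case 2: $\delta_0<\delta\leq\alpha$ and $\lambda=0$.} Here we can take $\sigma>\epsilon$. Let $Z$ consist of two terminals joined by $d$ paths of length two, and let $R$ be even. Put $\phi_0$ on one ball, $-\phi_0$ on the other, and $0$ elsewhere. Since $\phi_0(n)=d^{-n/2}\cos(n\pi/2)$, this is an eigenfunction. The share of its mass on $E$ tends to $\sigma$.

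{\em Case 3: $\delta_*<\delta\leq\alpha$.} Here we can choose $\sigma$ and $0<\omega_0<\infty$ with $\Lambda_{\omega_0}(\sigma)>\epsilon$ and $\sin2\omega_0\neq0$. Let $\nu=\pm1$ be the sign of $\cot\omega_0$.

A {\bf block} consists of two rooted $d$-ary trees of depth $k$, glued along corresponding leaves, with one leaf marked. Its two roots are terminals. Take two blocks and join their marked leaves by an edge. Then take two copies of this graph, and join each leaf to its twin by enough paths of length two to raise its degree to $d+1$. The result is $Z$.

We look for an eigenfunction that equals $f$, $\nu f$, $-f$, $-\nu f$ on the four blocks and vanishes at the midpoints of the added paths, where $f$ is the same on both trees of a block. On each subtree that avoids the marked leaf, let $f$ be proportional to $d^{i/2}\cos i\theta$ at height $i$ above the leaves. This solves the eigenvalue equation there. On the path from the marked leaf to a terminal, let $\sqrt d\,r_i$ be the ratio of the value at height $i+1$ to the value at height $i$; height $k+1$ refers to the parent of the terminal in its ball. The remaining equations on the block are
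$$r_0=\cos\theta-\frac\nu{2\sqrt d},\qquad r_i=2\cos\theta-\frac1{d\,r_{i-1}}-\frac{d-1}d\cdot\frac{\cos(i-1)\theta}{\cos i\theta}\quad(1\leq i\leq k).$$

At $\theta=0$ the recursion reads $r_i-1=(r_{i-1}-1)/(d\,r_{i-1})$, and $d\,r_0>1$. So $r_i\to1$ geometrically, and
$$r_k(0)=1-(\nu+o(1))c_1d^{-k}$$
for a constant $c_1>0$. Let $R=\lfloor|\omega_0\cot\omega_0|d^k/c_1\rfloor$ and $\theta=\omega/R$, with $\omega$ near $\omega_0$. The recursion is a contraction near $r=1$, so $r_k(\theta)=r_k(0)+O(k\theta^2)$. Therefore
$$r_k(\theta)=1-\frac{\omega_0\cot\omega_0+o(1)}R,\qquad\text{while}\qquad\frac{\phi_\lambda(R-1)}{\sqrt d\,\phi_\lambda(R)}=1-\frac{\omega\cot\omega+o(1)}R,$$
uniformly in $\omega$. We obtain an eigenfunction on $Z^*$ when these two quantities agree. Since $\omega\cot\omega$ is strictly decreasing near $\omega_0$, the intermediate value theorem provides solutions with $\omega\to\omega_0$ as $k\to\infty$.

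The mass at level $n$ of a ball is proportional to $\sin^2(\omega n/R)+o(1)$. The values of $f$ at height $i$ are $O(d^{(i-k)/2})$ times its value at a terminal. So the blocks carry a share $O(k/R)=o(1)$ of the total mass, and the share on $E$ tends to $\Lambda_{\omega_0}(\sigma)>\epsilon$. This finishes the proof for $p=1$.

Finally, let $p>1$ and $\beta<1/2$. Put $\beta'=\beta+\gamma^{-1}\log_d5$. For large $d$ we have $\beta'\leq1/2$, and $\delta$ still exceeds the relevant exponent computed with $\beta'$. Take the example above for $p=1$ and $\alpha=\beta'$. We check that it satisfies (\ref{hyp}) for the given $p$ and $\alpha$.

Let $\|f\|_p=1$, and write $f=f_1+f_2$, where $f_2$ is the part with $|f|\leq\tau$. For $\tau$ small in terms of $N,d,p$, and $n\leq N$,
$$\|S_nf_2\|_q\leq2d^{n/2}\tau^{1-p/q}\leq d^{-N}.$$
The support $\Omega$ of $f_1$ has at most $\tau^{-p}$ vertices. If the attached graphs have large enough girth, their edges within distance $N$ of $\Omega$ form a forest. Each of our cores can be oriented with out-degrees at most $3$, by directing edges toward the centers of the balls and away from vertices of degree $2$.

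So the subgraph induced on the $N$-neighborhood of $\Omega$ can be oriented with out-degrees at most $4$, and its adjacency operator has norm at most $4\sqrt{d+1}<5\sqrt d$. Since $S_n\leq T_d^n$ entrywise, $\|S_n1_\Omega\|_{L^2\to L^2}\leq5^n$. Interpolating with $\|S_n\|_{L^1\to L^\infty}\lesssim d^{-\beta'n}$ gives
$$\|S_nf_1\|_q\lesssim d^{-\gamma\beta'n}5^{(1-\gamma)n}\leq d^{-\alpha n},$$
as required. $\Box$

\begin{thebibliography}{HMMP}

\bibitem[AGS]{AGS} N. Alon, S. Ganguly and N. Srivastava, {\em High-girth near-Ramanujan graphs with localized eigenvectors}, Israel J. Math. {\bf 246} (2021); arXiv:1908.03694.

\bibitem[BL]{BL} S. Brooks and E. Lindenstrauss, {\em Non-localization of eigenfunctions on large regular graphs}, Israel J. Math. {\bf 193} (2013); arXiv:0912.3239.

\bibitem[ES]{ES} P. Erd\H os and H. Sachs, {\em Regul\"are Graphen gegebener Taillenweite mit minimaler Knotenzahl}, Wiss. Z. Martin-Luther-Univ. Halle-Wittenberg Math.-Natur. Reihe {\bf 12} (1963).

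\bibitem[GS]{GS} S. Ganguly and N. Srivastava, {\em On non-localization of eigenvectors of high girth graphs}, Int. Math. Res. Not. (2021); arXiv:1803.08038.

\bibitem[HMMP]{HMMP} J.-T. Hsieh, T. McKenzie, S. Mohanty and P. Paredes, {\em Explicit two-sided unique-neighbor expanders}, arXiv:2302.01212.

\bibitem[Ka]{Ka} N. Kahale, {\em Eigenvalues and expansion of regular graphs}, J. ACM {\bf 42} (1995).

\bibitem[KK]{KK} A. Kamber and T. Kaufman, {\em Combinatorics via closed orbits: number theoretic Ramanujan graphs are not unique neighbor expanders}, arXiv:2103.04311.

\bibitem[LMS]{LMS} E. Le Masson and M. Sabri, {\em $L^p$ norms and support of eigenfunctions on graphs}, arXiv:1809.07078.

\bibitem[Pe]{Pe} C. Peterson, {\em The discrete wave equation with applications to scattering theory and quantum chaos}, arXiv:2512.03015.

\end{thebibliography}

\end{document}
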